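# Capacity-Distortion Regions of Collaborative Integrated Sensing and Communication for Two-Transmitter Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In collaborative integrated sensing and communication (ISAC), two transmitters send data and help each other estimate the channel state. We determine the capacity-distortion region when the transmitters take turns and both keep listening. For device-to-device (D2D) communication, the result holds for every discrete memoryless channel, with arbitrary echoes, states and distortion measures, and with adaptive scheduling. For the multiple-access channel (MAC), it holds whenever the receiver's output is fed back. The optimal schemes separate channel coding from an interactive compression of the observations.

For simultaneous D2D transmission we give a general outer bound, and the exact region for three families that include the vector Gaussian channels. We also show that separation can fail completely when both terminals illuminate the same state. A closed-loop scheme then senses perfectly using a three-bit link, while separate coding is asymptotically no better than guessing.

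## I. Introduction

Vehicles, robots and base stations can use one waveform both to carry data and to probe their surroundings. When two such devices observe the same scene, each holds measurements that would improve the other's estimate. They must share these over the channel that also carries their data and produces the measurements. The basic question is which data rates and sensing distortions can be obtained together.

For a single transmitter (Tx) the answer is known. Kobayashi, Caire and Kramer [2], see also [3], modeled the scene as an i.i.d. state and the echo as generalized feedback, and found the capacity-distortion tradeoff.

For two Txs, Kobayashi et al. [4] gave inner and outer bounds for the MAC. Ahmadipour and Wigger [1] let each Tx send the other a compressed description of its observations. They obtained inner bounds for the MAC and the two-way channel, the latter with separate and with hybrid coding, and a converse for one binary example. Liu et al. [5] gave further bounds for the MAC. These bounds do not meet in general. It has remained unclear how the Txs should collaborate, and whether compression can be separated from channel coding.

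Some restriction is needed for a usable answer. The models of [1] contain Shannon's two-way channel [6] and the relay channel. By a result of Peng, reported in [7], no algorithm approximates the capacity of all relay channels. Our main D2D theorem leaves the channel and the sensing task arbitrary and assumes only *time division*: one Tx sends at a time, while both observe.

The converse is the main difficulty, because the observations are not a source independent of the channel. They depend on the inputs, the inputs describe earlier observations, and the noise on a link may itself be the quantity to be sensed. We use the fact that a lone active Tx can simulate a channel use and announce the other Tx's output. The whole future of any code then becomes a two-party conversation about the present state, and the information costs of these conversations telescope.

The closest earlier converses treat one-way state communication [8], [9], interactive source coding over noiseless links [10]–[12], and two-way separation for sources independent of the channel [13], [14]. Our proof borrows the division into public and private samples from the direct-sum argument for information complexity [15].

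*Summary of Contributions and Outline:*

- Sections II and III determine the capacity-distortion region of the time-division MAC with output feedback and arbitrary private echoes (Theorem 2).
- Sections IV and V-A determine the region of every time-division D2D channel (Theorem 3).
- Section V-B gives bounds for simultaneous transmission (Theorem 4) and exact regions for three families (Theorems 5 and 6).
- Section V-C shows that separation can fail when both Txs illuminate the same state, and determines its worst-case cost to first order (Theorem 7).

*Notation:* Logarithms are to base 2. We write $\bar k=3-k$, $[1:n]=\{1,\dots,n\}$, $X_i^j=(X_i,\dots,X_j)$, $X^j=X_1^j$ and $x^+=\max\{x,0\}$. Alphabets are finite except in Theorem 6. Given a variable $T\in\{1,2\}$ that names the active Tx, put
$$I_k(A;B|C):=\Pr(T=k)\,I(A;B|C,T=k).$$
In expressions that concern time $i$, this variable is $T_i$.

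## II. The Time-Division Multiple-Access Channel with Generalized Feedback: System Model

The input alphabets $\mathcal X_1,\mathcal X_2$ are taken disjoint. An input $X\in\mathcal X_1\cup\mathcal X_2$ thus determines the active Tx $T$.

Given the input $X_i$, the channel draws $(S_{1,i},S_{2,i},Z_{1,i},Z_{2,i},Y_i)$ from a law $P_{S_1S_2Z_1Z_2Y|X}$, independently of the messages and the past. Tx $k$ observes $Z_{k,i}$, whether or not it is active, and wants to estimate $S_{k,i}$. The receiver (Rx) observes $Y_i$. We assume output feedback:
$$Y\text{ is a function of }Z_1\text{ and also a function of }Z_2. \tag{1}$$
The remaining parts of $Z_1$ and $Z_2$ are arbitrary.

The messages $W_k$ are independent and uniform on $[1:2^{nR_k}]$, and $W:=(W_1,W_2)$. A code of length $n$ consists of:

1. a schedule that chooses $T_i$ as a function of $Y^{i-1}$;
2. encoders that, when $T_i=k$, choose $X_i\in\mathcal X_k$ as a function of $(W_k,Z_k^{i-1})$;
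3. a decoder that guesses $W$ from $Y^n$;
4. estimators that compute $\hat S_k^n$ from $(W_k,Z_k^n)$.

Fix bounded distortion measures $d_1,d_2\ge0$.

**Definition 1.** A nonnegative tuple $(R_1,R_2,D_1,D_2)$ is *achievable* if some sequence of codes has vanishing probability of decoding error and
$$\limsup_{n\to\infty}\frac1n\sum_{i=1}^n\mathbb E\,d_k(S_{k,i},\hat S_{k,i})\le D_k,\qquad k=1,2.$$
The *capacity-distortion region* $\mathcal{CD}$ is the closure of the set of achievable tuples.

**Remark 1 (Relation to [1]).** A state-dependent channel of [1] gives a law of the above form once each Tx is assigned an idle symbol. In [1] the estimator sees the Tx's inputs and outputs instead of its message and outputs. This makes no difference, since $W_k$ is independent of the states given those inputs and outputs.

**Remark 2 (The relay channel).** Without (1), the model contains the relay channel with orthogonal receiver components, whose capacity is unknown even without sensing.

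## III. An Optimal Collaborative ISAC Scheme for the MAC

We first review interactive source coding, which replaces the single descriptions used in [1].

### A. Kaspi's Interactive Source Code

**Definition 2.** A tuple $\Pi=(V_1,\dots,V_K)$ is a *conversation* on $(A,B)$ if $V_j$ is drawn from a conditional law given $(A,V^{j-1})$ for odd $j$, and given $(B,V^{j-1})$ for even $j$. Any finite $K$ is allowed, and messages may be empty.

**Theorem 1 (Kaspi [10], Ma and Ishwar [11]).** *Let parties 1 and 2 observe $A^N$ and $B^N$ from i.i.d. copies of $(S_1,S_2,A,B)$. Fix a $K$-message conversation $\Pi$, and estimators $g_1(A,\Pi)$ and $g_2(B,\Pi)$ with expected distortions $D_1$ and $D_2$. For every $\delta>0$ there are $K$-message block codes in which the parties send at most*
$$N\big(I(A;\Pi|B)+\delta\big)\quad\text{and}\quad N\big(I(B;\Pi|A)+\delta\big)$$
*bits, respectively, and for each $k$ the empirical distortion exceeds $D_k+\delta$ with probability tending to zero.*

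The unobserved states are handled, as usual, by replacing $d_k$ with its conditional expectation given $(A,B)$.

For a channel input $X$, a *conversation for $X$* means a conversation on $A=(X,Z_1)$ and $B=(X,Z_2)$. Its *costs* are
$$\rho_k(\Pi):=I(Z_k;\Pi|X,Z_{\bar k}),\qquad k=1,2.$$
It *attains* $(D_1,D_2)$ if there are functions $g_k$ with
$$\mathbb E\,d_k\big(S_k,g_k(X,Z_k,\Pi)\big)\le D_k,\qquad k=1,2.$$

### B. The Proposed Scheme

The data layer is a block-Markov code in the manner of Cover and Leung [16], decoded backwards. The conversation travels in a second layer, which the Rx treats as noise.

Fix a law $P_{UX}$, with $U$ independent of the channel outputs given $X$, and a conversation $\Pi$ for $X$ with $K\ge1$ messages. We use $M+K$ blocks of length $N$. Message $W_k$ consists of parts $W_{k,1},\dots,W_{k,M}$ of $NR_k$ bits each, and $W_{k,b}=1$ for all other $b$. In block $b$, Tx $k$ also sends an index $J_{k,b}$ of $NR_k'$ bits.

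*1) Code construction.* Independently for each block, draw a schedule $t^N$ i.i.d. from $P_T$. On the positions where $t_i=k$, draw cloud centers $u_k(w_k,w_1',w_2')$ i.i.d. from $P_{U|T=k}$. On each center, superpose codewords $x_k(j|w_k,w_1',w_2')$ drawn from $P_{X|U,T=k}$.

*2) Operations at the Txs.* In block $b$, Tx $k$ sends
$$x_k(J_{k,b}\,|\,W_{k,b},W_{1,b-1},W_{2,b-1}),$$
using its decoded value of $W_{\bar k,b-1}$. After the block it decodes $(W_{\bar k,b},J_{\bar k,b})$ by joint typicality.

Both Txs now know the entire input sequence of block $b$. They run the code of Theorem 1 on this sequence and their block-$b$ observations. The $j$th message of that code is placed in its sender's index in block $b+j$. The states of block $b$ are estimated after block $b+K$. Estimates for the last $K$ blocks are arbitrary.

*3) Decoding at the Rx.* The Rx processes blocks $b=M+1,\dots,2$. Knowing $(W_{1,b},W_{2,b})$, it looks for the unique pair $(w_1',w_2')$ whose cloud centers are jointly typical with the schedule and its outputs.

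**Theorem 2.** *For every time-division MAC satisfying (1), $\mathcal{CD}$ is the closure of the set of nonnegative tuples such that*
$$R_k+\rho_k(\Pi)\le I_k(X;Z_{\bar k}),\qquad k=1,2, \tag{2}$$
$$\rho_k(\Pi)\le I_k(X;Z_{\bar k}|U),\qquad k=1,2, \tag{3}$$
$$R_1+R_2\le I(U;Y|T), \tag{4}$$
*for some $P_{UX}$ and some conversation $\Pi$ for $X$ that attains $(D_1,D_2)$.*

Appendix A analyzes the scheme. Appendices B and C prove the converse.

**Remark 3 (Number of messages).** The formula involves one channel use, but puts no bound on the number of messages. This feature is inherited from source coding. Ma and Ishwar [12] exhibit sources for which no finite number of messages is optimal, and evaluate the limit by alternating convexification.

### C. Example

**Example 1.** The active Tx sends two bits noiselessly, so $Y=X$. Let $Z_k=(Y,E_k)$, where the detections $E_1,E_2$ are independent fair bits. Both Txs want $S_1=S_2=E_1E_2$ under Hamming distortion.

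Adding the two bounds in (2) gives $R_1+R_2+\rho_1+\rho_2\le2$. This condition is also sufficient: choose $P_T$ to satisfy (2), and let $U$ be an erased version of a uniform input that makes (3) tight. At zero distortion, the infimum of $\rho_1+\rho_2$ is $1+\frac14\log e$ [12]. Perfect sensing is therefore compatible with sum rate $1-\frac14\log e\approx0.639$.

## IV. Device-to-Device Communication: System Model

There is now no separate Rx, and (1) is dropped. Terminal $k$ decodes $W_{\bar k}$ and estimates $S_k^n$ from $(W_k,Z_k^n)$. The region $\mathcal{CD}$ is as in Definition 1. We consider two modes of operation.

*Time division.* The channel is an arbitrary law $P_{S_1S_2Z_1Z_2|X}$ with $X\in\mathcal X_1\cup\mathcal X_2$. The schedule may use anything that both terminals know. That is, $T_i$ must be a function of $(W_1,Z_1^{i-1})$ and also a function of $(W_2,Z_2^{i-1})$.

*Simultaneous transmission.* The channel is an arbitrary law $P_{S_1S_2Z_1Z_2|X_1X_2}$, and each $X_{k,i}$ is a function of $(W_k,Z_k^{i-1})$. This covers the D2D model of [1]. Conversations are defined as before, with $X=(X_1,X_2)$.

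## V. Collaborative ISAC for Device-to-Device Communication

### A. Time Division

We use the scheme of Section III with a constant $U$.

**Theorem 3.** *For every time-division D2D channel, $\mathcal{CD}$ is the closure of the set of nonnegative tuples such that*
$$R_k+\rho_k(\Pi)\le I_k(X;Z_{\bar k}),\qquad k=1,2,$$
*for some $P_X$ and some conversation $\Pi$ for $X$ that attains $(D_1,D_2)$.*

The proof is in Appendices A–C. A fixed schedule, ordinary channel codes and interactive compression are thus optimal. Hybrid coding and adaptive scheduling cannot enlarge the region, whatever the dependence between the states, the echoes and the link noise.

### B. Simultaneous Transmission

The next bounds reduce to Shannon's inner and outer bounds [6] when there is no sensing.

**Theorem 4.** *Consider any two-way channel with simultaneous transmission.*

*(Inner bound.) $\mathcal{CD}$ contains the closure of the set of nonnegative tuples such that*
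$$R_k+\rho_k(\Pi)\le I(X_k;Z_{\bar k}|X_{\bar k},Q),\qquad k=1,2, \tag{5}$$
*for some $P_QP_{X_1|Q}P_{X_2|Q}$ and some conversation $\Pi$ that attains $(D_1,D_2)$.*

*(Outer bound.) $\mathcal{CD}$ is contained in the closure of the set of nonnegative tuples such that, for $k=1,2$,*
$$R_k+\rho_k(\Pi^{(k)})\le I(X_k;Z_{\bar k}|X_{\bar k}),\qquad R_{\bar k}+\rho_{\bar k}(\Pi^{(k)})\le H(X_{\bar k}|X_k), \tag{6}$$
*for some $P_{X_1X_2}$ and two conversations $\Pi^{(1)},\Pi^{(2)}$ that each attain $(D_1,D_2)$.*

The proof is also in Appendices A–C.

**Theorem 5.** *The inner bound (5) equals $\mathcal{CD}$ in each of the following cases.*

*(a) Parallel links. Each state and observation has two components, the channel law is*
$$\prod_{j=1}^2P_j\big(s_1^{(j)},s_2^{(j)},z_1^{(j)},z_2^{(j)}\,\big|\,x_j\big),$$
*and each distortion is a sum of distortions for the two state components.*

*(b) Independent echoes. Here $Z_k=(Y_k,E_k)$, the distortion measures are arbitrary, and the channel law is*
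$$P(y_1|x_2)\,P(y_2|x_1)\,P(e_1|x_1)\,P(e_2|x_2)\,P(s_1,s_2|x_1,x_2,e_1,e_2).$$

The proof is in Appendix D. Case (a) contains the channel solved in [1, Example 3], after each terminal subtracts its own input.

**Example 2.** Take the detections and states of Example 1, binary inputs, and $Z_k=(X_{\bar k},E_k)$. In the scheme of [1, Corollary 1], each terminal sends one description. At zero distortion this description must reveal $E_k$, which forces $R_1=R_2=0$. Symmetrizing the conversations of Example 1 and using (5) gives $R_1=R_2\approx0.32$.

We turn to the real vector Gaussian channel
$$Z_k=G_kX_{\bar k}+F_kX_k+N_k,\qquad k=1,2.$$
The matrices are fixed. The tuple $(S_1,S_2,N_1,N_2)$ is zero-mean jointly Gaussian and i.i.d. over time, and each $N_k$ has nonsingular covariance. All correlations are allowed, so $N_k$ may contain the states additively. Distortion is squared error, and terminal $k$ has expected average power at most $P_k$.

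Let $C_k$ be the capacity of the channel $X_k\mapsto G_{\bar k}X_k+N_{\bar k}$ at power $P_k$. Define
$$\Theta_k=\mathbb E[S_k|N_1,N_2]-\mathbb E[S_k|N_k],\qquad D_k^0=\mathbb E\big\|S_k-\mathbb E[S_k|N_1,N_2]\big\|^2.$$
Let $\mathsf R_k(\cdot)$ be the quadratic rate-distortion function of $\Theta_k$, taken to be infinite at negative arguments. It is given by reverse water-filling.

**Theorem 6.** *For the Gaussian two-way channel, $\mathcal{CD}$ is the set of nonnegative tuples with*
$$R_k+\mathsf R_{\bar k}\big(D_{\bar k}-D_{\bar k}^0\big)\le C_k,\qquad k=1,2.$$

The proof is in Appendix D.

### C. A Closed-Loop Scheme That Beats Separation

These results suggest that (5) might always be an outer bound once dependent inputs are allowed. This is false, even if each terminal's echo depends only on its own waveform and the data link is noiseless.

Let $r$ divide $m$, and put $\ell=m/r+1$. The scene consists of independent uniform vectors $\mathbf a,\mathbf b\in\mathbb F_2^m$. Terminal 1 wants the bit $S_1=\langle\mathbf a,\mathbf b\rangle$ under Hamming distortion, and $d_2\equiv0$. The inputs are a matrix $X_1\in\mathbb F_2^{r\times m}$ and a pair $X_2=(\mathbf x,c)\in\mathbb F_2^m\times\{0,1\}^\ell$. The outputs are
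$$Z_1=(\mathbf a,\;X_1\mathbf b,\;c),\qquad Z_2=(\mathbf b,\;\langle\mathbf a,\mathbf x\rangle). \tag{7}$$
Each terminal thus sees one half of the scene and probes the other half. The only link carries $\ell$ bits from terminal 2 to terminal 1.

The terminals probe the present scene with their past observations. They work in frames of $r$ channel uses, indexed by $t$.

1. Terminal 1 takes $\mathbf a_1,\dots,\mathbf a_{t-1}$ as rows of $X_{1,t}$, with the other rows zero. It learns $\langle\mathbf a_s,\mathbf b_t\rangle$ for all $s<t$.
2. Terminal 2 takes $\mathbf x_t=\mathbf b_1+\dots+\mathbf b_{t-1}$. It learns $e_t=\langle\mathbf a_t,\mathbf x_t\rangle$.
3. During the next frame, terminal 2 sends $e_1,\dots,e_r$ and $\boldsymbol\sigma=\mathbf b_1+\dots+\mathbf b_r$. These are exactly $r+m=r\ell$ bits.

Terminal 1 then recovers every state of the frame from
$$\langle\mathbf a_t,\mathbf b_t\rangle=\langle\mathbf a_t,\boldsymbol\sigma\rangle+e_t+\sum_{u>t}\langle\mathbf a_t,\mathbf b_u\rangle. \tag{8}$$
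One $m$-bit description serves $r$ independent scenes, because the echoes supply all the cross terms. The idea is related to the use of outdated channel knowledge by Maddah-Ali and Tse [17] and to Beaver's masked multiplication [18].

**Theorem 7.** *For the channel (7), distortion $D_1=0$ is achievable. Yet every input law has*
$$I(X_1;Z_2|X_2)+I(X_2;Z_1|X_1)\le\ell,$$
*and, for every input law, every conversation that attains distortion $D_1$ satisfies*
$$\rho_1(\Pi)+\rho_2(\Pi)\ge(1-2D_1)(m-r)-3\log m-7. \tag{9}$$

Achievability follows from (8), since the last frame is negligible. The bound on the mutual informations is immediate from (7). Appendix E proves (9).

**Remark 4 (Perfect sensing against guessing).** Take $r=m/2$, so that $\ell=3$. Then (5), even with dependent inputs, forces
$$D_1\ge\frac12-\frac{3\log m+10}{m}.$$
By Theorem 3, the same bound holds for all time-division codes on this channel. Simultaneous illumination therefore lowers the distortion from almost $1/2$ to zero.

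**Remark 5 (The worst-case cost of separation).** By (6), every achievable tuple satisfies (5) in the limit, with dependent inputs, after at most $\log\min_k|\mathcal X_k|$ bits are added to one right-hand side.

This amount is sharp to first order. For $r=\sqrt m$ we have $\log\min_k|\mathcal X_k|=m+\sqrt m+1$. By (9), at least $m-2\sqrt m-3\log m-8$ bits must be added in total to reach $D_1=0$.

## VI. Summary and Outlook

We determined the capacity-distortion region of time-division collaborative ISAC for all D2D channels and all MACs with output feedback. Interactive compression over ordinary channel codes is optimal. Separation remains optimal under simultaneous transmission for parallel links, for independent echoes, and for Gaussian channels with squared error. It can fail completely when both terminals probe a common scene.

The general region under simultaneous transmission is not determined here, nor is the time-division MAC region without output feedback. A further question is how much of the gain in Theorem 7 survives for multi-antenna radars with noisy echoes.

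## Appendix A: Achievability in Theorems 2–4

*Creating slack.* Replace $R_k$ by $(1-\gamma)R_k$, and let party 1 cancel the conversation with probability $\gamma$. This multiplies both costs by $1-\gamma$ and raises the distortions by $O(\gamma)$. Each constraint is now strict or has left-hand side zero.

If $\rho_k>0$, set $R_k'=\rho_k+\delta$ for a small $\delta>0$. If $\rho_k=0$, set $R_k'=0$, which is possible for the following reason. In the notation of Theorem 1, $I(A;\Pi|B)=0$ means that the law of $\Pi$ given $(A,B)$ depends only on $B$. Party 2 can then generate all of $\Pi$ as one message, and party 1 stays silent. If both costs vanish, each party can generate its own copy of $\Pi$, and no message is needed.

*Analysis for Theorem 2.* Consider the system in which a genie hands the Txs the correct indices after each block. The real system agrees with it until the first decoding error.

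In this system, the indices sent in block $b$ are independent of that block's code. Averaged over the code, the variables $(T,U,X,S_1,S_2,Z_1,Z_2,Y)$ of the block are therefore i.i.d. with the chosen law. In particular, Theorem 1 applies to them.

By the law of large numbers and the packing lemma [19], the probability of each kind of decoding error vanishes under the following conditions.

- For a wrong $j$ with the correct $w_k$ at Tx $\bar k$: $R_k'<I_k(X;Z_{\bar k}|U)$.
- For a wrong $w_k$ at Tx $\bar k$: $R_k+R_k'<I_k(X;Z_{\bar k})$.
- For a wrong pair $(w_1',w_2')$ at the Rx, which changes both cloud centers: $R_1+R_2<I(U;Y|T)$.

A condition with left-hand side zero is not needed, since there is then no wrong index. The others hold for small $\delta$.

Thus the probability of a decoding error, or of excess distortion in one of the first $M$ blocks, tends to zero as $N\to\infty$. Some deterministic code does at least as well. The distortions are bounded, so letting $M\to\infty$ and $\delta,\gamma\to0$ completes the proof.

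*Theorems 3 and 4.* For Theorem 3, take $U$ constant and omit the Rx. For (5), draw a time-sharing sequence from $P_Q$ and independent codebooks $x_k(w_k,j)$ from $P_{X_k|Q}$. Terminal $\bar k$ decodes reliably if $R_k+R_k'<I(X_k;Z_{\bar k}|X_{\bar k},Q)$. The rest is unchanged. ∎

## Appendix B: Extracting Conversations from a Code

We need one standard observation. Suppose the parties of Definition 2 use independent private random variables $\Lambda_1,\Lambda_2$, which they keep between messages. Given the states and $(A,B)=(a,b)$, the law of $(\Lambda_1,\Lambda_2,\Pi)$ has the form
$$f(a,\lambda_1,\pi)\,g(b,\lambda_2,\pi). \tag{10}$$
The same holds for each prefix of $\Pi$. Hence $\Pi$ is still a conversation.

Moreover, $\Lambda_1$ is independent of the states given $(A,\Pi)$. An estimator that uses $\Lambda_1$ can therefore be replaced by a function of $(A,\Pi)$ with no larger distortion, and likewise for party 2.

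**Lemma 1.** *Consider any time-division code, for the MAC or for D2D. For each $i$ there is a conversation $\Pi_i$ for $X_i$ that attains the code's expected time-$i$ distortions, and*
$$\sum_{i=1}^n\rho_k(\Pi_i)\le\sum_{i=1}^nI_k\big(X_i;Z_{\bar k,i}\,\big|\,W,Z_{\bar k}^{i-1}\big),\qquad k=1,2. \tag{11}$$

*Proof.* Define the two views, the listener's output, and the future transcript by
$$A_i=(W,Z_1^i),\qquad B_i=(W,Z_2^i),$$
$$L_j=(T_j,Z_{3-T_j,\,j}),\qquad \Gamma_i=(L_{i+1},\dots,L_n).$$

*Step 1: Continuing the code.* Two parties holding $A_i$ and $B_i$ can simulate the remaining channel uses. At time $j>i$ both know $T_j$. The active party computes $X_j$ and draws $(Z_{1,j},Z_{2,j})$ from the channel law with private randomness. It keeps its own output and announces $L_j$.

Both views are thereby updated with the correct law, jointly with the states up to time $i$. The transcript is $\Gamma_i$.

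*Step 2: The conversation for time $i$.* Set
$$\Pi_i=\begin{cases}(A_{i-1},\Gamma_i)&\text{if }T_i=1,\\ (B_{i-1},\Gamma_i)&\text{if }T_i=2.\end{cases}$$
Suppose the parties hold only $(X_i,Z_{1,i})$ and $(X_i,Z_{2,i})$, and say $T_i=1$. They proceed as follows.

1. Party 1 draws $A_{i-1}$ from its law given $X_i$, and announces it.
2. Party 2 privately draws $B_{i-1}$ from its law given $(A_{i-1},X_i)$.
3. They now hold $A_i$ and $B_i$, and run Step 1.

Given $X_i$, the past views are independent of the time-$i$ states and outputs. The procedure therefore reproduces the true joint law of $(X_i,S_{1,i},S_{2,i},A_n,B_n)$, and each party can form the code's estimate. By the observation above, $\Pi_i$ is a conversation that attains the time-$i$ distortions.

*Step 3: The costs telescope.* Let
$$\alpha_i=I(A_i;\Gamma_i|B_i),\qquad \beta_i=I(B_i;\Gamma_i|A_i).$$
Both vanish at $i=0$, where $A_0=B_0$, and at $i=n$, where $\Gamma_n$ is empty.

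Fix $i$. The variable $T_i$ is a function of each of $A_{i-1}$, $B_{i-1}$ and $X_i$. So each of $\alpha_{i-1},\alpha_i,\beta_{i-1},\beta_i,\rho_1(\Pi_i),\rho_2(\Pi_i)$ is the average of its values conditioned on $T_i=1$ and on $T_i=2$.

Condition on $T_i=1$. Abbreviate $A=A_{i-1}$, $B=B_{i-1}$, $X=X_i$, $Z_k=Z_{k,i}$ and $\Gamma=\Gamma_i$. Then $X$ is a function of $A$, and $(A,B)-X-(Z_1,Z_2)$ is a Markov chain. In the direction from party 1 to party 2,
$$\begin{aligned}
\alpha_{i-1}&=I(A;Z_2,\Gamma|B)=I(X;Z_2|B)+I(A;\Gamma|B,Z_2),\\
\rho_1(\Pi_i)&=I(Z_1;A,\Gamma|X,Z_2)\le I(Z_1;A,B,\Gamma|X,Z_2)=I(Z_1;\Gamma|A,B,Z_2),\\
\alpha_i&=I(A;\Gamma|B,Z_2)+I(Z_1;\Gamma|A,B,Z_2).
\end{aligned}$$
Hence $\rho_1(\Pi_i)\le\alpha_i-\alpha_{i-1}+I(X;Z_2|B)$. In the other direction,
$$\begin{aligned}
\beta_{i-1}&=I(B;Z_2,\Gamma|A)\le I(B;Z_1,Z_2,\Gamma|A)=I(B;\Gamma|A,Z_1,Z_2),\\
\rho_2(\Pi_i)&=I(Z_2;A,\Gamma|X,Z_1)=I(Z_2;\Gamma|A,Z_1),\\
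\beta_i&=I(Z_2;\Gamma|A,Z_1)+I(B;\Gamma|A,Z_1,Z_2).
\end{aligned}$$
Hence $\rho_2(\Pi_i)\le\beta_i-\beta_{i-1}$.

The case $T_i=2$ is symmetric. Averaging over $T_i$ gives
$$\begin{aligned}
\rho_1(\Pi_i)&\le\alpha_i-\alpha_{i-1}+I_1(X_i;Z_{2,i}|B_{i-1}),\\
\rho_2(\Pi_i)&\le\beta_i-\beta_{i-1}+I_2(X_i;Z_{1,i}|A_{i-1}).
\end{aligned}$$
Summing over $i$ proves (11). ∎

## Appendix C: Converses to Theorems 2–4

Terminal $\bar k$ can decode $W_k$. For the MAC this follows from (1). By Fano's inequality, for some $\epsilon_n\to0$,
$$n(R_k-\epsilon_n)^+\le I(W_k;Z_{\bar k}^n|W_{\bar k})=\sum_iI_k\big(W_k;Z_{\bar k,i}\,\big|\,W_{\bar k},Z_{\bar k}^{i-1}\big).$$
The equality holds because the conditioning determines $T_i$, and also determines $X_i$ when $T_i=\bar k$. Adding (11) and using that the channel is memoryless, we obtain
$$n(R_k-\epsilon_n)^++\sum_i\rho_k(\Pi_i)\le\sum_iI_k\big(X_i;Z_{\bar k,i}\,\big|\,W_{\bar k},Z_{\bar k}^{i-1}\big). \tag{12}$$

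Let $J$ be an independent uniform index in $[1:n]$. Set $X=X_J$, and likewise for the states and outputs. Then $\Pi=(J,\Pi_J)$ is a conversation for $X$, since party 1 can draw $J$ from its law given $X$. Its costs are $\frac1n\sum_i\rho_k(\Pi_i)$, and it attains the code's average distortions.

*Theorem 3.* The right-hand side of (12) is at most
$$\sum_iI_k(X_i;Z_{\bar k,i})\le nI_k(X;Z_{\bar k}).$$
Thus (2) holds with rates $(R_k-\epsilon_n)^+$. Taking the closure completes the converse.

*Theorem 2.* Inequality (2) follows in the same way. Put $U_i=(W,Y^{i-1})$ and $U=(J,U_J)$. Given $X$, the variable $U$ is independent of the outputs. By (1), $U_i$ is a function of $(W,Z_{\bar k}^{i-1})$, so
$$I_k(X_i;Z_{\bar k,i}|W,Z_{\bar k}^{i-1})\le I_k(X_i;Z_{\bar k,i}|U_i).$$
Together with (11), this gives (3). Since $Y^{i-1}$ determines $T_i$, Fano's inequality also gives
$$n(R_1+R_2-\epsilon_n)^+\le\sum_iI(W;Y_i|Y^{i-1})\le\sum_iI(U_i;Y_i|T_i)\le nI(U;Y|T).$$
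Hence (4) holds with the same reduced rates.

*Theorem 4.* Emulate each simultaneous channel use by two time-division slots. In the first, terminal 2 sends $X_{2,i}$ noiselessly to terminal 1, and there is nothing to sense. In the second, terminal 1 feeds the pair $(X_{1,i},X_{2,i})$ to the true channel. The original encoders, decoders and estimators are kept.

Apply (12) to this code, and discard the nonnegative costs belonging to the first slots. The two right-hand sides are
$$\sum_iI(X_{1,i},X_{2,i};Z_{2,i}|W_2,Z_2^{i-1})\le\sum_iI(X_{1,i};Z_{2,i}|X_{2,i}),$$
$$\sum_iH(X_{2,i}|W_1,Z_1^{i-1},X_2^{i-1})\le\sum_iH(X_{2,i}|X_{1,i}).$$
Averaging over time gives a conversation $\Pi^{(1)}$ that satisfies (6) for $k=1$. Exchanging the terminals gives $\Pi^{(2)}$, for the same input law. ∎

## Appendix D: Proofs of Theorems 5 and 6

We use the following form of the Csiszár sum identity, valid for arbitrary random variables:
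$$\sum_iI(A_i;B_{i+1}^n|C,A^{i-1},B^i)=\sum_jI(A^{j-1};B_j|C,B^{j-1}). \tag{13}$$
Both sides equal $\sum_{i<j}I(A_i;B_j|C,A^{i-1},B^{j-1})$.

*Theorem 5(a).* A code of length $n$ is a time-division code of length $2n$ that alternates between the two links. Apply (12), and average separately over the uses of each link. This gives an input law and a conversation for each link.

Take the two inputs independent, and run the conversations independently. Their costs and distortions add, and (12) yields (5) with constant $Q$.

*Theorem 5(b).* Write $Y_i=(Y_{1,i},Y_{2,i})$. The joint pmf of $(W,E_1^j,E_2^j,Y^j)$ is
$$\prod_{k=1}^2\Big[P(w_k)\prod_{i\le j}P(e_{k,i}|x_{k,i})\,P(y_{\bar k,i}|x_{k,i})\Big].$$
Hence, for every $j$,
$$(W_1,E_1^j)-Y^j-(W_2,E_2^j)\quad\text{is a Markov chain.} \tag{14}$$
In particular, the time-$j$ inputs are independent given $Y^{j-1}$.

Let $\Pi_i=(W,E_1^{i-1},E_2^{i-1},Y^n)$. This is a conversation on $(X_i,E_{1,i})$ and $(X_i,E_{2,i})$. Indeed, party 1 draws and announces the past and $Y_i$ given $X_i$. Afterwards each party draws its own echoes privately and announces the outputs of its outgoing link.

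As in Lemma 1, $\Pi_i$ attains the time-$i$ distortions. The true link outputs are independent of the states and echoes given the inputs. Ignoring them, the same procedure is therefore a conversation for $X_i$ with the same costs. By (14),
$$\begin{aligned}\rho_1(\Pi_i)&=I(E_{1,i};Y_{i+1}^n|W,E_1^{i-1},E_2^i,Y^i)\\&=I(E_{1,i};Y_{i+1}^n|W_1,E_1^{i-1},Y^i).\end{aligned}$$
Fano's inequality and (14) give $n(R_1-\epsilon_n)^+\le I(W_1;Y^n)$. Using (13),
$$\begin{aligned}n(R_1-\epsilon_n)^++\sum_i\rho_1(\Pi_i)&\le\sum_jI(W_1,E_1^{j-1};Y_j|Y^{j-1})\\&=\sum_jI(X_{1,j};Y_{2,j}|Y^{j-1}).\end{aligned}$$
Each summand equals $I(X_{1,j};Z_{2,j}|X_{2,j},Y^{j-1})$. The other direction is symmetric, so (5) holds with $Q=(J,Y^{J-1})$. ∎

*Theorem 6, converse.* Let $V_i=(W,Z_1^{i-1},Z_2^{i-1},Z_{2,i+1}^n)$. The past determines the time-$i$ inputs and is independent of the time-$i$ states and noises. Therefore
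$$I(N_{1,i};V_i|N_{2,i})=I(Z_{1,i};Z_{2,i+1}^n|W,Z_1^{i-1},Z_2^i).$$
By (13), Fano's inequality and the concavity of capacity in the power,
$$\begin{aligned}n(R_1-\epsilon_n)+\sum_iI(N_{1,i};V_i|N_{2,i})&\le\sum_jI(W_1,Z_1^{j-1};Z_{2,j}|W_2,Z_2^{j-1})\\&\le\sum_jI(X_{1,j};G_2X_{1,j}+N_{2,j})\le nC_1.\end{aligned}$$

Fix $i$ and drop it from the notation. The estimate $\hat S_2$ is a function of $(V,N_2)$, and $S_2-(N_1,N_2)-V$ is a Markov chain. With $\hat\Theta=\hat S_2-\mathbb E[S_2|N_2]$, orthogonality gives
$$\mathbb E\|S_2-\hat S_2\|^2=D_2^0+\mathbb E\|\Theta_2-\hat\Theta\|^2.$$
Since $\Theta_2$ is independent of $N_2$,
$$I(N_1;V|N_2)\ge I(\Theta_2;V,N_2)\ge\mathsf R_2\big(\mathbb E\|\Theta_2-\hat\Theta\|^2\big).$$
Convexity, monotonicity and lower semicontinuity of $\mathsf R_2$ give the bound for $k=1$. The other bound is symmetric.

*Theorem 6, achievability.* Each terminal subtracts its own signal, decodes the other's codeword, and so learns $N_k$. Write $\mathbb E[S_2|N_1,N_2]=LN_1+L'N_2$ for suitable matrices $L,L'$. Then $\Theta_2=LN_1-\mathbb E[LN_1|N_2]$.

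In the next block, terminal 1 sends its data together with a Wyner–Ziv description of $LN_1$ for a decoder that knows $N_2$. Quadratic Wyner–Ziv coding of jointly Gaussian sources has no rate loss [20]. Applying this along the eigenvectors of the covariance of $\Theta_2$ shows that any rate above $\mathsf R_2(D_2-D_2^0)$ suffices. No description is sent if this value is zero. Terminal 2 proceeds in the same way.

Finally, replace an estimated block by zero if its energy per letter exceeds a large constant. Error events of vanishing probability then contribute vanishing distortion. ∎

## Appendix E: Proof of (9)

The argument applies Lindsey's lemma, as in [21], to level sets of the posterior laws.

Let $O=(X_1,X_2,X_1\mathbf b,\langle\mathbf a,\mathbf x\rangle)$. Given $O$, the vectors $\mathbf a$ and $\mathbf b$ are independent and uniform on affine subspaces of dimensions $m_1\ge m-1$ and $m_2\ge m-r$. By (10), they remain independent given $(O,\Pi)$.

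The view $(X,Z_2)$ is equivalent to $(O,\mathbf b)$, and $(X,Z_1)$ is equivalent to $(O,\mathbf a)$. Hence
$$\rho_1(\Pi)=H(\mathbf a|O)-H(\mathbf a|O,\Pi),\qquad\rho_2(\Pi)=H(\mathbf b|O)-H(\mathbf b|O,\Pi).$$

Fix a value of $(O,\Pi)$. Let $p,q$ be the conditional laws of $\mathbf a,\mathbf b$, and put
$$\Delta=m_1-H(p)+m_2-H(q).$$
Terminal 1's estimate is now a function $g(\mathbf a)$. Its advantage over guessing is
$$\eta=\sum_{a,b}p(a)q(b)(-1)^{g(a)+\langle a,b\rangle}.$$
On average, $\Delta$ equals $\rho_1+\rho_2$ and $\eta$ is at least $1-2D_1$. It thus suffices to prove
$$\Delta\ge\eta(m-r)-3\log m-7. \tag{15}$$
Let $\theta=m-r-2-3\log m$. If $\theta\le0$, then (15) follows from $\Delta\ge0$. Assume $\theta>0$.

Define the levels
$$u(a)=\Big\lceil\big(\log(2^{m_1}p(a))\big)^+\Big\rceil,\qquad v(b)=\Big\lceil\big(\log(2^{m_2}q(b))\big)^+\Big\rceil.$$
The negative part of each logarithm has mean at most 1, because $x\log(1/x)\le1$ on $[0,1]$. Rounding adds at most 1 more. Therefore $\mathbb E[u+v]\le\Delta+4$. By Markov's inequality, the pairs with $u+v>\theta$ contribute at most $(\Delta+4)/\theta$ to $\eta$.

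Let $p_i=\Pr(u=i)$ and $q_j=\Pr(v=j)$. The restriction of $p$ to level $i$ has squared Euclidean norm at most $p_i2^{i-m_1}$, and similarly for $q$. The matrix $\big((-1)^{\langle a,b\rangle}\big)_{a,b}$ has operator norm $2^{m/2}$. The pair of levels $(i,j)$ therefore contributes at most
$$\big(p_iq_j\,2^{\,i+j+m-m_1-m_2}\big)^{1/2}\le\big(p_iq_j\,2^{\,i+j-(m-r-1)}\big)^{1/2}.$$
Each value of $i+j\le\theta$ arises from at most $m$ pairs. By the Cauchy–Schwarz inequality, these pairs contribute in total at most
$$\Big(\sum_{i+j\le\theta}2^{\,i+j-(m-r-1)}\Big)^{1/2}\le\big(2m\cdot2^{\,\theta-(m-r-1)}\big)^{1/2}=\frac1m.$$
Thus $\eta\le1/m+(\Delta+4)/\theta$, which gives $\Delta\ge\eta\theta-5$. Since $\eta\le1$, inequality (15) follows. ∎
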